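\documentclass[12pt,reqno,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sing}{Sing}

\title{Discrete Painlev\'e equations on pencils of quadrics in $\bbP^3$:\\ the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Alonso, Suris and Wei represented seven discrete Painlev\'e equations by autonomous birational maps of $\bbP^3$ which permute the quadrics of a pencil and whose base points do not depend on time. We determine all equations with generic parameters that have such a representation, for any pencil and any number of base points. An equation has one if and only if the primitive weight in its direction has squared length less than 2. This leaves 24 cases. In each of them, the map can be chosen to be a pseudo-automorphism of $\bbP^3$ blown up at eight points, and we compute the degrees of its iterates. The equations which Alonso and Suris obtained on branched double covers of $\bbP^3$ have no such representation.

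\section{Introduction}

Discrete Painlev\'e equations are integrable non-autonomous difference equations of second order, first singled out by the confinement of their singularities \cite{GRP}. In Sakai's theory \cite{Sakai,KNY}, an equation is given by a generalized Halphen surface and by a translation in its affine Weyl group of symmetries. There are finitely many surface types, but most of them carry infinitely many inequivalent equations. A basic invariant which distinguishes these is the length of the translation vector, see \cite{Shi,DFS}.

Alonso, Suris and Wei \cite{ASW} found that the surfaces visited by an equation can sometimes be arranged in a pencil of quadrics $\{Q_\lambda\}$ in $\bbP^3$. The equation then becomes a single birational map of $\bbP^3$, a \emph{3D Painlev\'e map}. The anticanonical curve and the blow-up points stay at rest, and only the quadric changes. They obtained such maps by deforming 3D QRT maps \cite{ASWqrt}, and verified singularity confinement for one equation on each of the seven types of pencils whose characteristic polynomial $\Delta(\lambda)$ is a square. Alonso and Suris \cite{AS} treated five further types of pencils, at the price of replacing $\bbP^3$ by a branched double cover. In \cite{AS26}, they point out that the three-dimensional counterparts of equations with smaller symmetry groups are still largely unknown.

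In the present paper, we determine the exact scope of this construction. Let $v$ be the translation vector of an equation, and let $v_0$ be the primitive vector of the weight lattice in the direction of $v$. Roots are normalized to have squared length 2. Our results are as follows.
\begin{enumerate}
\item If $|v_0|^2<2$, then the equation is realized by a 3D Painlev\'e map with eight base points. There are 24 such cases (Table \ref{table}), of which seven were worked out in \cite{ASW}. They include the shortest translations for all surface types below $A_0^{(1)}$ that have translations. The proof is the same for all types, and allows infinitely near points and non-reduced base curves.
\item If $|v_0|^2\ge 2$, then the equation is not realized by any 3D Painlev\'e map, whatever the pencil and the number of base points. In particular, the branching in \cite{AS} cannot be removed by a better choice of these data.
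\item The maps in item 1 are pseudo-automorphisms of the blow-up of $\bbP^3$ at the eight points. Thus all singularities are confined, also on the degenerate quadrics, which had to be left out in the last two examples of \cite{ASW}.
\item Their degrees, as maps of $\bbP^3$, are
$$
\deg f^n=1+\frac{8|v|^2}{2-|v_0|^2}\,n^2
$$
for all $n$ in an arithmetic progression, and up to $O(n)$ for all $n$.
\end{enumerate}

Our maps are products of linear maps and of cubic Cremona involutions, possibly degenerate. They therefore come from Coble's action of $W(E_7^{(1)})$ on eight points in $\bbP^3$ \cite{DO}, which Takenawa \cite{T} related to the elliptic Painlev\'e equation. The special feature is that the configuration returns to itself up to a projective transformation. For eight very general points there are no non-trivial pseudo-automorphisms, by a theorem of Gachet \cite{G}. For pseudo-automorphisms as spaces of initial conditions in higher dimensions, see \cite{DSW}.

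The paper is organized as follows. Sections \ref{sect dP} and \ref{sect pencils} collect the general facts on discrete Painlev\'e equations and on pencils of quadrics. The two theorems are formulated in Section \ref{sect main}, and the necessity of the criterion is proved in Section \ref{sect nec}. Sections \ref{sect curve} and \ref{sect cubic} prepare the construction of the maps, which is carried out in Section \ref{sect suff}. Degrees are computed in Section \ref{sect deg}, and Section \ref{sect example} contains an explicit example.

\section{Generalities: discrete Painlev\'e equations}
\label{sect dP}

We work over $\bbC$. For the material of this section, see \cite{Sakai,Harbourne,Looijenga,Kac}.

\paragraph{Surfaces.} A generalized Halphen surface is a smooth rational surface $\Sigma$ with an anticanonical divisor $D=\sum m_jD_j$ such that $D\cdot D_j=0$ for all $j$. Its class $\delta=-K_\Sigma$ is nef, so irreducible curves have self-intersection at least $-2$. We write $|x|^2=-x\cdot x$ for $x\in\delta^\perp$. With this norm, $\delta^\perp/\bbZ\delta$ is the lattice $E_8$. Let $R\subset\Pic(\Sigma)$ be the span of the $D_j$, and let $D^\perp$ be its orthogonal complement.

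Denote by $\rho:\Pic(\Sigma)\to\Pic(D)$ the restriction. The line bundles on $D$ of degree zero on every component form a connected one-dimensional group $G=\Pic^0(D)$, see \cite[\S9.2]{BLR}. It is an elliptic curve, $\bbC^*$ or $\bbC$, and we always write it additively. The \emph{step} $q=\rho(\delta)\in G$ is assumed to have infinite order. This is the non-autonomous case, in which $D$ is the only anticanonical divisor.

The vectors $r\in\delta^\perp$ with $|r|^2=2$ are the \emph{roots}. The surface is \emph{unnodal} if all its $(-2)$-curves are components of $D$. By the Riemann--Roch theorem, this is equivalent to
\begin{equation}\label{unnodal}
\rho(r)\neq 0\quad\text{for all roots } r\in D^\perp ,
\end{equation}
which holds for very general parameters. On an unnodal surface, every effective class in $\delta^\perp$ lies in $R$.

\paragraph{Translations.} The reflections $s_r(x)=x+(x\cdot r)r$ generate the group $W=W(E_8^{(1)})$. Let $W_D$ be the subgroup generated by the reflections in the $(-2)$-curves $D_j$. It contains $s_r$ for every root $r\in R$. Each $W_D$-orbit contains at most one class which is non-negative on all $D_j$. For $\beta\in\delta^\perp\otimes\bbQ$, set
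\begin{equation}\label{Kac}
T_\beta(x)=x+(x\cdot\delta)\beta-\Big(x\cdot\beta+\tfrac12(\beta\cdot\beta)(x\cdot\delta)\Big)\delta .
\end{equation}
Then $T_\beta T_\gamma=T_{\beta+\gamma}$, and for a root $r$ the map $T_r$ lies in the group generated by $s_r$ and $s_{\delta-r}$.

Let $\pr$ be the orthogonal projection of $\delta^\perp$ to $(D^\perp/\bbZ\delta)\otimes\bbQ$. Its image $P$ is the \emph{weight lattice}. For $\beta\in\delta^\perp$, there is a unique $w\in W_D$ such that $\tau=wT_\beta$ permutes the $D_j$. We have
\begin{equation}\label{tau}
\tau x=x-(x\cdot v)\delta\quad\text{for } x\in D^\perp,\qquad\text{where } v=\pr\beta\in P.
\end{equation}

\begin{definition}\label{def dP}
A \emph{discrete Painlev\'e equation} with weight $v$ is a pair $(\Sigma,\tau)$, where $\Sigma$ is unnodal and $\tau$ is as above, with $v\neq0$.
\end{definition}

\paragraph{Markings.} A \emph{marking} is the basis $\fm=(H_1,H_2,E_1,\ldots,E_8)$ of $\Pic(\Sigma)$ defined by a sequence of blow-ups $\Sigma\to\bbP^1\times\bbP^1$, where the $E_i$ are total transforms. We set
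$$
H=H_1+H_2,\qquad \alpha=H_1-H_2 .
$$
Neither $\alpha$ nor $-\alpha$ is effective, so $\alpha\notin R$. A \emph{formal marking} is any basis with the same intersection numbers and with $\delta=2H-\sum E_i$. We use two standard facts; the second one is Harbourne's description of blow-down structures \cite{Harbourne}.
\begin{itemize}
\item[(M1)] Every root is the class $\alpha$ of some formal marking.
\item[(M2)] On an unnodal surface, the $W_D$-orbit of a formal marking with $\alpha\notin R$ contains a marking.
\end{itemize}
It follows that $\tau$ sends markings to markings. Indeed, let $w\tau(\fm)$ be a marking, $w\in W_D$. Choose $A=aH-\sum b_iE_i$, with $a\gg b_1\gg\dots\gg b_8>0$, such that $A$ and $w\tau A$ are both ample. Then $\tau A$ and $w\tau A$ are positive on all $D_j$, so $w=1$.

The markings $\tau^n(\fm)$ provide coordinates $(x_n,y_n)$ on $\Sigma$, and the transition from $(x_n,y_n)$ to $(x_{n+1},y_{n+1})$ is the equation in its usual form.

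\section{Generalities: pencils of quadrics with base points}
\label{sect pencils}

Let $\{Q_\lambda\}$ be a pencil containing smooth quadrics, and let $\Sing(Q)\subset\bbP^1$ be the set of zeros of its characteristic polynomial $\Delta$, regarded as a binary quartic. \emph{Base points} $S_1,\ldots,S_N$ are chosen successively: $S_i$ is a point of the blow-up of $\bbP^3$ at $S_1,\ldots,S_{i-1}$ which lies on the proper transforms of all smooth $Q_\lambda$. Let $\cX$ be the blow-up at all $N$ points. The pencil lifts to a pencil $\{\Sigma_\lambda\}$ on $\cX$ of class
$$
\Theta=2H-E_1-\dots-E_N=-\tfrac12K_\cX ,
$$
where $H$ is the class of a plane. For smooth $Q_\lambda$, the surface $\Sigma_\lambda$ is the blow-up of $Q_\lambda$ at the $N$ points. The base scheme $B$ of the lifted pencil is an anticanonical divisor on it, and $h^0(\cO_B)=h^1(\cO_B)=1$.

Let $\cR^\circ$ be the set of smooth quadrics of the pencil together with an ordering of their two rulings. This is the Riemann surface of $\sqrt{\Delta}$ without the points over $\Sing(Q)$. For $\nu\in\cR^\circ$, the Picard group of the corresponding surface $\Sigma_\nu$ is the fixed lattice $\Lambda$ with basis $H_1,H_2,E_1,\ldots,E_N$. We keep the notation $\alpha=H_1-H_2$, so that $\Pic(\cX)=\alpha^\perp\subset\Lambda$. Let $\rho_\nu:\Lambda\to\Pic(B)$ be the restriction. Fix $\nu_0\in\cR^\circ$, denote by $\cR$ its connected component, and set
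$$
\xi(\nu)=\rho_\nu(H_2)-\rho_{\nu_0}(H_2).
$$

If all cohomology of $-x$ vanishes, then so does that of $K+x$, by Serre duality. Hence
\begin{equation}\label{restr}
H^0(\Sigma_\nu,x)\simeq H^0(B,\rho_\nu(x))\qquad\text{for } x=H_1,\ H_2,\ H,\ E_i .
\end{equation}
The same holds for any anticanonical divisor on a blow-up of $\bbP^1\times\bbP^1$.

\begin{proposition}\label{prop periods}
\begin{itemize}
\item[a)] Let $\pi$ be a birational morphism from $\Sigma_\nu$ to a smooth surface, and let $B'=\pi_*B$. Then $\pi^*:\Pic^0(B')\to\Pic^0(B)$ is an isomorphism.
\item[b)] For all $x\in\Lambda$,
\begin{equation}\label{periods}
\rho_\nu(x)=\rho_{\nu_0}(x)+(x\cdot\alpha)\,\xi(\nu).
\end{equation}
\item[c)] The map $\xi$ is injective. It identifies $\cR=\xi^{-1}(\Pic^0(B))$ with the complement of a finite set in $\Pic^0(B)$.
\item[d)] $\Delta$ is a square if and only if $\alpha$ has non-zero degree on some component of $B$. In this case $\xi$ maps $\cR=\bbP^1\setminus\Sing(Q)$ onto $\Pic^0(B)$.
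\end{itemize}
\end{proposition}
{\bf Proof.} a) The derived push-forward preserves $\cO$ and $K$. The sequence $0\to K\to\cO\to\cO_B\to0$ therefore gives $\pi_*\cO_B=\cO_{B'}$. So $\pi^*$ is an injective homomorphism between connected one-dimensional groups.

b) The classes in $\alpha^\perp$ come from $\cX$, so their restrictions to $B$ do not depend on $\nu$. It remains to note that $\Lambda=\alpha^\perp\oplus\bbZ H_2$ and $H_2\cdot\alpha=1$.

c) By \eqref{restr}, the multiplication
$$
H^0(B,\rho_\nu(H_1))\otimes H^0(B,\rho_\nu(H_2))\to H^0(B,\rho_\nu(H))=H^0(\bbP^3,\cO(1))
$$
is the tensor decomposition whose Segre variety is the given quadric with its ordered rulings. It is determined by $\xi(\nu)$, so $\xi$ is injective. Each component of $\cR^\circ$ is thus mapped isomorphically onto a dense open subset of a coset of $\Pic^0(B)$, and different components go to different cosets.

d) $\Delta$ is a square if and only if $\cR^\circ$ is disconnected. By c), this means that $\rho_\nu(H_1)$ and $\rho_\nu(H_2)$ lie in different cosets. The pencil is then of one of the Segre types numbered (vii)--(xiii) in \cite[Section 5]{ASW}. For the types (vii), (ix), (xi), we have $\cR\simeq\bbC^*$ and the base curve is a nodal cycle, so $\Pic^0(B)\simeq\bbC^*$ by a). For the other four, $\cR\simeq\bbC$. In both situations an injective morphism $\cR\to\Pic^0(B)$ is onto. $\blacksquare$

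\section{3D Painlev\'e maps and their classification}
\label{sect main}

\begin{definition}\label{def 3D}
A birational map $f$ of $\bbP^3$ is a \emph{3D Painlev\'e map realizing} $(\Sigma,\tau)$ if there is a pencil of quadrics with base points $S_1,\ldots,S_N$ such that the following holds.
\begin{itemize}
\item The map $f$ sends $Q_\lambda$ to $Q_{\sigma(\lambda)}$, where $\sigma$ is a M\"obius transformation fixing each point of $\Sing(Q)$.
\item There are an infinite orbit $\lambda_n=\sigma^n(\lambda_0)$, $n\in\bbZ$, points $\nu_n\in\cR^\circ$ over $\lambda_n$, and birational morphisms $\pi_n:\Sigma_{\nu_n}\to\Sigma$, such that $f|_{\Sigma_{\nu_n}}=\pi_{n+1}^{-1}\circ\pi_n$ and the map $\pi_n^*\circ\tau^n:\Pic(\Sigma)\to\Lambda$ does not depend on $n$.
\end{itemize}
\end{definition}

The first condition is the one imposed in \cite{ASW}. The second says that $f$, written in coordinates adapted to the rulings, is the given equation, and that the same points of $\bbP^3$ resolve it at all times. We do not require $N=8$, nor that $\Delta$ be a square, nor that $f$ be built from QRT involutions.

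Recall that a birational map is a \emph{pseudo-isomorphism} if neither it nor its inverse contracts a divisor.

\begin{theorem}\label{th main}
Let $(\Sigma,\tau)$ be a discrete Painlev\'e equation with weight $v=kv_0$, where $v_0\in P$ is primitive and $k\geq1$. The following are equivalent.
\begin{itemize}
\item[a)] The equation is realized by a 3D Painlev\'e map.
\item[b)] $|v_0|^2<2$.
\item[c)] The equation is realized by a 3D Painlev\'e map $f$ with $N=8$ which is a pseudo-automorphism of $\cX$ and a composition of linear maps and cubic involutions.
\end{itemize}
For every realization, $\Delta$ is a square.
\end{theorem}

\begin{theorem}\label{th deg}
Let $f$ be the map constructed in the proof of Theorem \ref{th main} c). There is $m\geq1$ such that
\begin{equation}\label{degree}
\deg f^n=1+\frac{8|v|^2}{2-|v_0|^2}\,n^2
\end{equation}
for all multiples $n$ of $m$. For arbitrary $n$, the two sides differ by $O(n)$.
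\end{theorem}

The lattices $P$ are the Mordell--Weil lattices of rational elliptic surfaces with a single reducible fibre of the type of $D$ (or none), and are listed in \cite{OS}. Their primitive vectors of squared length less than 2 give Table \ref{table}. The rows $A_1^{(1)}$ and $A_2^{(1)}$ each stand for a multiplicative and an additive type, so there are 24 entries.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll@{\qquad}lll}
\toprule
type & $P$ & $|v_0|^2$ & type & $P$ & $|v_0|^2$\\
\midrule
$A_0^{(1)}$ & $E_8$ & none & $A_7^{(1)\prime}$ & $A_1^*$ & $1/2$\\
$A_1^{(1)}$ & $E_7^*$ & $\mathbf{3/2}$ & $D_4^{(1)}$ & $D_4^*$ & $\mathbf 1$\\
$A_2^{(1)}$ & $E_6^*$ & $\mathbf{4/3}$ & $D_5^{(1)}$ & $A_3^*$ & $3/4,\ \mathbf 1$\\
$A_3^{(1)}$ & $D_5^*$ & $\mathbf 1,\ 5/4$ & $D_6^{(1)}$ & $A_1^*\oplus A_1^*$ & $1/2,\ 1$\\
$A_4^{(1)}$ & $A_4^*$ & $4/5,\ 6/5$ & $D_7^{(1)}$ & $\langle1/4\rangle$ & $1/4$\\
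$A_5^{(1)}$ & $A_2^*\oplus A_1^*$ & $1/2,\ 2/3,\ 7/6$ & $E_6^{(1)}$ & $A_2^*$ & $2/3$\\
$A_6^{(1)}$ & $\frac17\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$ & $2/7,\ 4/7,\ 8/7$ & $E_7^{(1)}$ & $A_1^*$ & $1/2$\\
$A_7^{(1)}$ & $\langle1/8\rangle$ & $1/8$ & & & \\
\bottomrule
\end{tabular}
\caption{The directions realized by 3D Painlev\'e maps. The values in bold are those of the seven examples in \cite{ASW}. For $A_8^{(1)}$, $D_8^{(1)}$, $E_8^{(1)}$ one has $P=0$.}
\label{table}
\end{table}

\noindent
{\bf Remark.} The five equations of \cite{AS} have the types $A_0^{(1)}$, $A_1^{(1)}$ and $D_4^{(1)}$, and their weight is a root. In $E_8$, $E_7^*$ and $D_4^*$ a vector of squared length 2 is primitive. So none of these equations is realized in the sense of Definition \ref{def 3D}.

\section{From a 3D Painlev\'e map to a short weight}
\label{sect nec}

We prove the implication a) $\Rightarrow$ b) of Theorem \ref{th main}, and the statement about $\Delta$.

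The divisor $\pi_{n*}B$ is anticanonical, so it equals $D$. By Proposition \ref{prop periods} a), we may identify $\Pic^0(B)$ with $G$ through $\pi_0^*$. Then $\pi_n^*$ becomes an automorphism $c_n$ of $G$. Set $\xi_n=\xi(\nu_n)$ and $\bar\alpha=\pi_{0*}\alpha$. The $\xi_n$ are pairwise distinct. Restrict the identity $\pi_n^*\tau^nx=\pi_0^*x$ to $B$. By \eqref{tau} and \eqref{periods}, we get
\begin{equation}\label{key}
c_n\big(\rho(x)-n(x\cdot v)q\big)=\rho(x)+(x\cdot\bar\alpha)\,\xi_n\qquad\text{for } x\in D^\perp .
\end{equation}
For $x=\delta$ this reads
\begin{equation}\label{key delta}
c_nq-q=(\delta\cdot\bar\alpha)\,\xi_n .
\end{equation}
We will use the following observation twice.

\smallskip
$(*)$ \emph{If $G=\bbC$ and $\xi_n\in G$ is a M\"obius function of $n$, then $\Delta$ is a square and $\xi_n\to\infty$.}
\smallskip

Indeed, on $\cR$ the parameter $\lambda$ is a rational function of $\xi$ of degree $d$, where $d=1$ if $\Delta$ is a square and $d=2$ otherwise. So $\sigma^n(\lambda_0)$ is a rational function of $n$ of degree $d$. A non-constant sequence $a^n$ is not rational in $n$. Hence $\sigma$ is parabolic and $d=1$. The only fixed point of $\sigma$ is $\lim\lambda_n$. The point $\xi=\infty$ belongs to $\Sing(Q)$ and is therefore fixed. This proves $(*)$.

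\paragraph{The class $\bar\alpha$ is orthogonal to $\delta$.} Suppose that $\delta\cdot\bar\alpha\neq0$. Then $\xi_n\in G$ by \eqref{key delta}. If $G\neq\bbC$, the group ${\rm Aut}(G)$ is finite, and \eqref{key delta} leaves finitely many values for $\xi_n$, a contradiction.

If $G=\bbC$, the $c_n$ are non-zero numbers. Take $x\in D^\perp$ with $x\cdot v\neq0$. Replacing $x$ by $(\delta\cdot\bar\alpha)x-(x\cdot\bar\alpha)\delta$, we may assume $x\cdot\bar\alpha=0$. Then \eqref{key} gives $\rho(x)\neq0$ and
$$
c_n=\frac{\rho(x)}{\rho(x)-n(x\cdot v)q}.
$$
By \eqref{key delta}, $\xi_n$ is a M\"obius function of $n$ with a finite limit. This contradicts $(*)$.

\paragraph{The direction of the equation.} Now $c_nq=q$, and $q$ has infinite order, so $c_n=1$. Equation \eqref{key} becomes
$$
-n(x\cdot v)q=(x\cdot\bar\alpha)\,\xi_n\qquad\text{for } x\in D^\perp .
$$
Thus $x\cdot\bar\alpha=0$ implies $x\cdot v=0$. Since $v\neq0$, the vector $\pr\bar\alpha$ is non-zero and proportional to $v$. Moreover, $\xi_n\in G$.

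\paragraph{The polynomial $\Delta$ is a square.} If $G=\bbC$, then $\xi_n=n\xi_1$ and $(*)$ applies. Let $G\neq\bbC$, and suppose that $\Delta$ is not a square. The exchange of the rulings acts on $\cR$ as $\xi\mapsto{\rm const}-\xi$, and its fixed points on the compactification lie over $\Sing(Q)$. On an elliptic curve there are four of them. On $\bbC^*$ there are two, and the two punctures, which are interchanged, lie over a third point of $\Sing(Q)$. In either case $\sigma$ has three fixed points and is the identity, a contradiction.

\paragraph{The length.} Write $\alpha=\pi_0^*\bar\alpha+\varepsilon$, where $\varepsilon$ lies in the negative definite lattice spanned by the curves contracted by $\pi_0$. Then
$$
2=|\bar\alpha|^2-\varepsilon\cdot\varepsilon .
$$
The class of $\bar\alpha$ in $E_8$ is non-zero, so $|\bar\alpha|^2\geq2$. Therefore $\varepsilon=0$ and $\bar\alpha$ is a root. By Proposition \ref{prop periods} d), $\alpha=\pi_0^*\bar\alpha$ has non-zero degree on a component of $B$. So $\bar\alpha\cdot D_j\neq0$ for some $j$, and $|\pr\bar\alpha|^2<2$. Finally, $\pr\bar\alpha$ is a non-zero integer multiple of $v_0$, whence $|v_0|^2<2$. $\blacksquare$

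\section{Recovering the surface from its anticanonical curve}
\label{sect curve}

Our first tool is a Torelli theorem. Statements of this kind go back to \cite{Looijenga,Sakai}; for arbitrary anticanonical curves compare \cite{Rains}. We include a proof, because we need the version in which $D$ is a possibly non-reduced scheme.

\begin{proposition}\label{prop Torelli}
Let $(\Sigma,D)$ and $(\Sigma',D')$ be marked surfaces with anticanonical divisors, and identify their Picard groups through the markings. Suppose that $g:D\to D'$ is an isomorphism of schemes with $g^*\circ\rho'=\rho$. Then there is an isomorphism $\Sigma\to\Sigma'$ preserving the markings.
\end{proposition}
{\bf Proof.} Let $\Sigma^{(i)}$ be the blow-up of $\bbP^1\times\bbP^1$ at the first $i$ points, and let $u_i:D\to\Sigma^{(i)}$ be the natural map. We show by induction that $(D,\rho)$ determines $(\Sigma^{(i)},u_i)$ up to isomorphism. By \eqref{restr}, $u_0$ is given by the complete linear systems of $\rho(H_1)$ and $\rho(H_2)$.

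Let $p\in\Sigma^{(i)}$ be the next point, $I_p$ its ideal sheaf, and $E=E_{i+1}$. By \eqref{restr}, $\rho(E)$ has a unique non-zero section up to a factor. Its zero set $D\cap E$ is non-empty, and $u_i$ maps it to $p$. This determines $p$.

The lift $u_{i+1}$ is defined by a surjection $u_i^*I_p\to\rho(-E)$, so it suffices to show that ${\rm Hom}(I_p,u_{i*}\rho(-E))$ is at most one-dimensional. Push the sequence $0\to K_\Sigma(-E)\to\cO(-E)\to\rho(-E)\to0$ forward to $\Sigma^{(i)}$. The first term has the direct image $K_{\Sigma^{(i)}}$ and no higher direct images, so we obtain
$$
0\to K_{\Sigma^{(i)}}\to I_p\to u_{i*}\rho(-E)\to0 .
$$
Now ${\rm Hom}(I_p,I_p)=\bbC$ and ${\rm Ext}^1(I_p,K_{\Sigma^{(i)}})=H^1(I_p)^*=0$. $\blacksquare$
\medskip

The second tool supplies automorphisms of $D$. Its proof uses the autonomous limit along $D$, as in the deautonomization scheme of \cite{CDT}, and a cup product computation familiar from the deformation theory of Poisson manifolds \cite{Hitchin}.

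\begin{proposition}\label{prop Aut}
Let $(\Sigma,\tau)$ be a discrete Painlev\'e equation such that $D$ is reducible and $\Sigma$ has a marking. Let $\rho':\Pic(\Sigma)\to\Pic(D)$ be a homomorphism such that $\rho'-\rho$ takes values in $G$, and $\rho'(x)=\rho(\tau x)$ for $x\in D^\perp$. Then $g^*\circ\rho'=\rho\circ\tau$ for some automorphism $g$ of the scheme $D$.
\end{proposition}
{\bf Proof.} \emph{Step 1: there is an automorphism $g_1$ of $D$ which acts trivially on $G$ and sends each $D_j$ to $\tau^{-1}D_j$.}

Contracting $E_8$ maps $D$ isomorphically onto its image, and the eighth blow-up point $p_8$ is a smooth point of a component $D_0$ of multiplicity one. The smooth points of $D$ on $D_0$ form a torsor under $G$. So we can replace $p_8$ by a point $p$ with $\cO_D(p)=\cO_D(p_8)+q$. The new surface $\Sigma^0$ contains the same scheme $D$, with the same classes of components, but with trivial normal bundle. Hence it is a rational elliptic surface with the fibre $D$ and the section $E_8$.

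Let $\Omega$ be the group of automorphisms of the affine Dynkin diagram of $D$ induced by the extended affine Weyl group. It acts simply transitively on the components of multiplicity one. The permutation induced by $\tau$ belongs to $\Omega$ by construction. So do the permutations induced by translations of $\Sigma^0$ by sections, by Kodaira's description of the singular fibres, see \cite{Duistermaat}.

The class $\tau^{-1}E_8$ has degree one on the fibres, so it differs from a section $E'$ by fibre components. It has degree one on $\tau^{-1}D_0$ and degree zero on the other components of $D$. Distinct nodes of multiplicity one are incongruent modulo the image of the Cartan matrix, so $E'$ meets $\tau^{-1}D_0$. The translation taking $E_8$ to $E'$ therefore permutes the $D_j$ as $\tau^{-1}$ does. It preserves the 2-form with poles on $D$. Hence it acts trivially on $H^1(\cO_D)\simeq H^2(K_{\Sigma^0})$, and so on $G$. Let $g_1$ be its restriction to $D$.

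\smallskip
\emph{Step 2: for any $\gamma_j\in G$ there is an automorphism $g_2$ of $D$ which acts trivially on $G$ and satisfies $g_2^*\rho(x)=\rho(x)+\sum_j(x\cdot D_j)\gamma_j$.}

It suffices to treat one index $j$. Let $\Pi$ be the bivector field on $\Sigma$ with the zero divisor $D$. Choose local equations $e_a$ of $D_j$, with $e_a=u_{ab}e_b$. The vector fields $\eta_a=\Pi(d\log e_a,\cdot)$ are regular. They preserve the ideal $I_D$: for a local equation $e_a^{m_j}h$ of $D$, the function $\eta_a(e_a^{m_j}h)=e_a^{m_j-1}\Pi(de_a,dh)$ lies in $I_D$. The differences $\eta_a-\eta_b=\Pi(d\log u_{ab},\cdot)$ vanish on $D$. So the $\eta_a$ glue to a vector field on the projective scheme $D$. Let $g(s)$ be its flow.

If $x$ is given by a cocycle $h_{ab}$, the derivative of $g(s)^*\rho(x)$ at $s=0$ is the class of $\eta_a(\log h_{ab})$ in $H^1(\cO_D)$. The coboundary isomorphism $H^1(\cO_D)\to H^2(I_D)\simeq H^2(K_\Sigma)$ sends it, up to sign, to the class of $d\log u_{ab}\wedge d\log h_{bc}$. This is the cup product of $c_1(D_j)$ and $c_1(x)$. So the derivative equals $(x\cdot D_j)\theta$, with a fixed non-zero vector $\theta\in{\rm Lie}(G)$.

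In particular, the flow fixes $q=\rho(\delta)$ and hence acts trivially on $G$. Consequently, $g(s)^*\rho(x)-\rho(x)$ is a one-parameter subgroup of $G$, namely $(x\cdot D_j)\exp(s\theta)$. Since $\exp$ is onto, Step 2 follows.

\smallskip
\emph{Step 3.} By Step 1, the homomorphism $\rho\circ\tau-g_1^*\circ\rho'$ takes values in $G$ and vanishes on $D^\perp$. It thus factors through $x\mapsto(x\cdot D_j)_j$. As $G$ is divisible, it has the form $\sum_j(x\cdot D_j)\gamma_j$. Take $g_2$ from Step 2 and set $g=g_2\circ g_1$. $\blacksquare$

\section{Cubic involutions with infinitely near centres}
\label{sect cubic}

Let $\fm$ be a marking of an unnodal surface $\Sigma$. The linear system $|H|$ maps $\Sigma$ onto a smooth quadric $Q\subset\bbP^3$, and $\Sigma$ is the blow-up of $Q$ at points $S_1,\ldots,S_8$. Let $\cX(\fm)$ be the blow-up of $\bbP^3$ at the same points. It depends only on $H$ and contains $\Sigma$ as a member of $|\Theta|$. Since $h^0(\Sigma,\delta)=1$, the system $|\Theta|$ is a pencil with the base scheme $D$. We are thus in the setting of Section \ref{sect pencils}, with $B=D$.

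The roots
$$
r_0=H-E_1-E_2-E_3-E_4,\qquad r_i=E_i-E_{i+1}\quad(1\le i\le7)
$$
form a basis of $\alpha^\perp\cap\delta^\perp$. Their reflections $s_0,\ldots,s_7$ generate a group $W_\fm\simeq W(E_7^{(1)})$.

For four distinct points, $s_0$ is realized by the standard cubic Cremona transformation \cite{DO}. To include infinitely near points, we use inversion in an algebra, a well-known source of Cremona involutions (cf.\ \cite{PR}).

\begin{proposition}\label{prop cubic}
Suppose that $r_0$ is not effective on $\Sigma$, and let $\fm'$ be the marking in the $W_D$-orbit of $s_0(\fm)$. There is a cubic involution $J$ of $\bbP^3$, depending only on $S_1,\ldots,S_4$, which lifts to a pseudo-isomorphism $\cX(\fm)\dashrightarrow\cX(\fm')$ restricting to the identity on $\Sigma$.
\end{proposition}
{\bf Proof.} The marking $\fm'$ exists by (M2), since $s_0\alpha=\alpha$. Let $Z$ be the blow-up of $\bbP^3$ at $S_1,\ldots,S_4$, let $Y\subset Z$ be the proper transform of $Q$, and set $\Theta_Z=-\frac12K_Z$.

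\emph{The involution.} As $\Sigma$ has no curves of self-intersection below $-2$, the proper transform of each exceptional curve is blown up at most once. So $S_1,\ldots,S_4$ define a curvilinear scheme $\Gamma$ of length 4, and $I_\Gamma\cO_Z=\cO(-E_1-\dots-E_4)$. By assumption, $\Gamma$ does not lie in a plane. Hence $I_\Gamma$ is generated by quadrics, and $|\Theta_Z|$ has no base points.

Restriction to $\Gamma$ identifies the linear forms on $\bbP^3$ with the algebra $\cA=\cO_\Gamma$. This algebra is Gorenstein, so there is a functional $\ell$ for which the pairing $\ell(ab)$ is non-degenerate. We use it to identify $\bbP^3$ with $\bbP(\cA)$, and define
$$
J(a)=a^{-1}.
$$
The quadrics through $\Gamma$ form the kernel of ${\rm Sym}^2\cA\to\cA$. This kernel is spanned by the functions $\ell(a)\ell(abc)-\ell(ab)\ell(ac)$ of $a$, and it contains all $2\times2$ minors of the bilinear form $(b,c)\mapsto\ell(abc)$. So it is the span of the $2\times2$ minors of the matrix $M_a$ of multiplication by $a$. By Jacobi's identity, the $2\times2$ minors of $M_a^{-1}$ are, up to signs and a common factor, those of $M_a$. Therefore $J$ preserves $|\Theta_Z|$.

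Let $p_1$ and $p_2=J\circ p_1$ be the two morphisms to $Z$ from a resolution of $J$. Then $p_1^*\Theta_Z\sim p_2^*\Theta_Z$. Since $K_Z=-2\Theta_Z$, the ramification divisors of $p_1$ and $p_2$ are linearly equivalent. An effective exceptional divisor does not move, so they are equal. Thus $p_1$ and $p_2$ contract the same divisors, and $J$ is a pseudo-automorphism of $Z$.

\emph{Restriction to $Y$.} The components of $J$ are linear combinations of the $3\times3$ minors of $M_a$. Near a point of $\Gamma$, the matrix $M_a$ is equivalent to ${\rm diag}(1,M')$, where the entries of $M'$ generate $I_\Gamma$. So these minors lie in $I_\Gamma^2$, and they restrict to sections of
$$
s_0H=3H-2(E_1+\dots+E_4)
$$
on $Y$. The four restrictions are linearly independent, because $J(Q)$ is an irreducible quadric.

The surface $Y$ is a weak del Pezzo surface of degree 4. Its $(-2)$-curves avoid the remaining four points, so they are components of $D$. The roots of $Y$ are $\pm\alpha$, $\pm(E_i-E_j)$, $\pm(H_k-E_i-E_j)$ and $\pm r_0$. The degree of $H$ on them is $0$ or $\pm1$, except for $H\cdot r_0=2$. If $w$ is a product of reflections in $(-2)$-curves of $Y$, then $wr_0$ is not such a curve, for otherwise $r_0$ or $-r_0$ would be effective. Hence $ws_0H$ has degree at least $-1$ on every $(-2)$-curve. When the degree is $-1$, the curve is a fixed component, and the reflection subtracts it.

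After finitely many such reflections we reach a class $ws_0H$ which has the same sections as $s_0H$ and is non-negative on all $(-2)$-curves. It is non-negative on all $(-1)$-classes, because $H$ is, and on the other curves by the Hodge index theorem. So it is nef, and it must be the class $H'$ of $\fm'$. Since $h^0(H')=4$, the map $J|_Y$ is the morphism given by $|H'|$.

In particular, $J(Q)$ is smooth, and so is its proper transform $Y'\subset Z$. The map $Y\dashrightarrow Y'$ matches the base point free anticanonical systems cut out by $|\Theta_Z|$. The argument with ramification divisors shows that it is an isomorphism.

\emph{The remaining points.} A curve in $Z$ of $\Theta_Z$-degree zero which meets $Y$ lies in $Y$, and is a $(-2)$-curve there. The same holds for $Y'$. The birational morphism $Z\to V={\rm Proj}\bigoplus_nH^0(n\Theta_Z)$ contracts only curves of degree zero. By Zariski's main theorem, it is an isomorphism near every point of $Y$ or $Y'$ outside the $(-2)$-curves. Since $J$ acts biregularly on $V$, it is a local isomorphism of $Z$ at all such points of $Y$. These include the points over which $S_5,\ldots,S_8$ lie. So $J$ lifts to the four further blow-ups, and the target is $\cX(\fm')$. $\blacksquare$

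\begin{proposition}\label{prop descent}
Let $\fm$ and $\fm^+$ be markings of an unnodal surface $\Sigma$ with $H^+\in W_DW_\fm H$. Then a composition of linear maps and involutions $J$ lifts to a pseudo-isomorphism $\cX(\fm)\dashrightarrow\cX(\fm^+)$ which restricts to the identity on $\Sigma$. It maps every unnodal member of $|\Theta|$ lying over a smooth quadric isomorphically onto such a member.
\end{proposition}
{\bf Proof.} Choose $x\in W_\fm H\cap W_DH^+$. We use induction on the integer $H\cdot x$, which is positive by the Hodge index theorem.

Suppose that $x\cdot r_i<0$ for some $i\geq1$. If $r_i$ is effective, then $s_i\in W_D$, and we replace $x$ by $s_ix$. If not, $S_{i+1}$ does not lie on $E_i$, and we interchange the two blow-ups. Neither operation changes $H\cdot x$ or the threefold. After finitely many of them, $x\cdot r_i\geq0$ for all $i\geq1$.

If also $x\cdot r_0\geq0$, then $x=H$, since a $W_\fm$-orbit meets the closed fundamental chamber only once. Then $H$ and $H^+$ are nef classes in one $W_D$-orbit, so they coincide and we are done.

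Otherwise $H\cdot s_0x<H\cdot x$. If $r_0$ is effective, then $s_0\in W_D$, and we replace $x$ by $s_0x$. If not, we apply Proposition \ref{prop cubic}, and replace $\fm$ by $\fm'=ws_0(\fm)$, $w\in W_D$, and $x$ by $wx$. We have $wx\in W_{\fm'}H'\cap W_DH^+$ and $H'\cdot wx=H\cdot s_0x$, which completes the induction.

The last claim holds because $J$ depends only on four points of $\bbP^3$, so that Proposition \ref{prop cubic} applies to each of these members. $\blacksquare$

\section{From a short weight to a 3D Painlev\'e map}
\label{sect suff}

We prove the implication b) $\Rightarrow$ c) of Theorem \ref{th main}. The implication c) $\Rightarrow$ a) is trivial.

\paragraph{The pencil.} Since $0<|v_0|^2<2$, the divisor $D$ is reducible and $R/\bbZ\delta$ is an irreducible root lattice of rank at most 7. For such a lattice, every coset in its dual contains a vector of squared length at most 2. So there is $\alpha\in\delta^\perp$ with $\pr\alpha=v_0$ whose component $\alpha_D$ along $R$ satisfies $|\alpha_D|^2\leq2$. Then $|\alpha|^2$ is even and $0<|\alpha|^2<4$, so $\alpha$ is a root.

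By (M1) and (M2), after applying an element of $W_D$ we may assume that $\alpha=H_1-H_2$ for a marking $\fm$. This does not change $\pr\alpha$. We take $\cX=\cX(\fm)$, with $\Sigma=\Sigma_{\lambda_0}$.

Since $|\alpha_D|^2=2-|v_0|^2>0$, we have $\alpha\cdot D_j\neq0$ for some $j$. The roots $\alpha$ and $D_j$ are not proportional modulo $\delta$, so $\alpha\cdot D_j=\pm1$. By Proposition \ref{prop periods} d), $\Delta$ is a square and $\xi$ identifies $\cR=\bbP^1\setminus\Sing(Q)$ with $G$. We order the rulings of all smooth quadrics according to $\cR$.

\paragraph{The map.} Write $\tau=wT_\beta$. Adding a multiple of $D_j$ to $\beta$ changes $T_\beta$ by an element of $W_D$, so we may assume $\beta\cdot\alpha=0$. Then $T_\beta\in W_\fm$. Proposition \ref{prop descent} gives a pseudo-isomorphism
$$
f_1:\cX(\fm)\dashrightarrow\cX(\tau\fm).
$$
Define $\lambda_n\in\cR$ by $\xi(\lambda_n)=-nkq$. By \eqref{tau} and \eqref{periods},
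\begin{equation}\label{orbit}
\rho_{\lambda_n}(x)=\rho(\tau^nx)\qquad\text{for } x\in D^\perp .
\end{equation}
Proposition \ref{prop Aut} provides an automorphism $g$ of $D$ with $g^*\circ\rho_{\lambda_1}=\rho\circ\tau$. By Proposition \ref{prop Torelli}, the surface $\Sigma$ with the marking $\tau(\fm)$ is isomorphic to $\Sigma_{\lambda_1}$ with its standard marking. This isomorphism induces a linear map of $\bbP^3$ which matches the quadrics and the eight points on them. It therefore extends to an isomorphism $f_2:\cX(\tau\fm)\to\cX$.

The composition $f=f_2\circ f_1$ is a pseudo-automorphism of $\cX$. It preserves $\Theta=-\frac12K_\cX$, so it acts on the pencil by a M\"obius transformation $\sigma$. It maps $\Sigma_{\lambda_0}$ isomorphically onto $\Sigma_{\lambda_1}$, and the pull-back on $\Lambda$ is $\tau$.

\paragraph{The other quadrics.} By \eqref{unnodal} and \eqref{periods}, $\Sigma_\lambda$ is unnodal for all but countably many $\lambda\in\cR$. By \eqref{orbit}, this includes all $\lambda_n$. For such $\lambda$, Proposition \ref{prop descent} shows that $f$ restricts to an isomorphism $f_\lambda:\Sigma_\lambda\to\Sigma_{\sigma(\lambda)}$. We claim that $f_\lambda^*=\tau$.

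The map $f$ is an isomorphism on the generic member of the pencil. Let $\varphi$ be the pull-back on $\Lambda$ which it induces there. Fix an unnodal $\Sigma_\lambda$ and a sufficiently ample class $A$ on $\Sigma_{\sigma(\lambda)}$. Specializing a general divisor of class $A$ from nearby members gives $\varphi A=f_\lambda^*A+C$ with $C$ effective on $\Sigma_\lambda$. We have $C\cdot\delta=0$, so $C$ is supported on $D$. The classes $\varphi A$ and $f_\lambda^*A$ are positive on all $D_j$ and have equal squares. Hence $C\cdot(\varphi A+f_\lambda^*A)=0$ forces $C=0$. Such classes $A$ span $\Lambda$, so $f_\lambda^*=\varphi$. Taking $\lambda=\lambda_0$ gives $\varphi=\tau$.

The automorphism $f_\lambda|_D$ fixes $q$, so it acts trivially on $G$. Therefore $\rho_{\sigma(\lambda)}(x)=\rho_\lambda(\tau x)$ for $x\in D^\perp$, that is,
$$
(x\cdot\alpha)\big(\xi(\sigma(\lambda))-\xi(\lambda)+kq\big)=0 .
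$$
The second factor thus takes finitely many values, so it is constant, and it vanishes at $\lambda_0$. This shows that $\sigma$ is the translation of $G$ by $-kq$. In particular, it fixes each point of $\Sing(Q)$, and $\sigma^n(\lambda_0)=\lambda_n$ is an infinite orbit. Definition \ref{def 3D} is satisfied with $\pi_n=f^{-n}|_{\Sigma_{\lambda_n}}$. $\blacksquare$

\section{Degrees of the iterates}
\label{sect deg}

{\bf Proof of Theorem \ref{th deg}.} Let $F$ be the action of $f$ on $\Pic(\cX)=\alpha^\perp$ by pull-back. Since $f$ is a pseudo-automorphism, $\deg f^n$ is the coefficient of $H$ in $F^nH$, that is,
$$
\deg f^n=\tfrac12H\cdot F^nH .
$$
Here the product is that of $\Lambda$, which equals $x\cdot y\cdot\Theta$ on $\cX$. We need three properties of $F$.

\smallskip
(i) \emph{$F$ is an isometry fixing $\delta$} (for very general points, cf.\ \cite{G}). The class $\Theta$ is nef, because it has degree zero on the components of its base curve. Let $p_1$ and $p_2=f\circ p_1$ resolve $f$. They contract the same divisors, and the negativity lemma \cite[Lemma 3.39]{KM} gives $p_1^*\Theta=p_2^*\Theta$. The class $p_1^*Fx-p_2^*x$ is exceptional, so its product with two classes pulled back by the same $p_i$ vanishes. Hence
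$$
Fx\cdot Fy\cdot\Theta=p_2^*x\cdot p_1^*Fy\cdot p_1^*\Theta=p_2^*x\cdot p_2^*y\cdot p_2^*\Theta=x\cdot y\cdot\Theta .
$$

(ii) \emph{$F^nx\equiv\tau^nx$ modulo $R$.} The map $f$ is a local isomorphism outside finitely many curves and points. A general $\Sigma_\lambda$ contains none of these curves, except possibly components of $D$. So $Fx-f_\lambda^*x$ is supported on $D$. The claim follows by induction, as $\tau R=R$.

\smallskip
(iii) \emph{A power of $F$ is the identity on $R\cap\alpha^\perp$.} Let $y=\sum n_jD_j\in R\cap\alpha^\perp$, regarded as a class on $\cX$. On the family $\{\Sigma_\lambda\}_{\lambda\in\cR}$, the class $y-\sum n_j(D_j\times\cR)$ is trivial on all fibres, hence trivial. So $y$ is trivial on the complement in $\cX$ of the members over $\Sing(Q)$, and is a combination of their components. These are finitely many divisors permuted by $f$.

\smallskip
By (i), $F$ acts with finite order on the definite lattice $(\alpha^\perp\cap\delta^\perp)/\bbZ\delta$. Choose $m$ such that $F^m$ is trivial on this lattice and on $R\cap\alpha^\perp$, and $\tau^m$ fixes all $D_j$. Then $\tau^m=T_{mv}$, and $F^m=T_b$ for some rational vector $b$ orthogonal to $\alpha$ and $\delta$.

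Applying (ii) to $x=H$ and using \eqref{Kac}, we get $b=mv+b_D$ with $b_D\in R\otimes\bbQ$. By (iii), $b_D$ is orthogonal to $R\cap\alpha^\perp$, so it is proportional to $\alpha_D$ modulo $\delta$. The factor is determined by $b\cdot\alpha=0$, where $\alpha=v_0+\alpha_D$:
$$
b=mk\Big(v_0-\frac{|v_0|^2}{2-|v_0|^2}\,\alpha_D\Big),\qquad |b|^2=\frac{2m^2|v|^2}{2-|v_0|^2}.
$$
Since $H\cdot H=2$ and $H\cdot\delta=4$, formula \eqref{Kac} gives $H\cdot T_{lb}H=2+8l^2|b|^2$. This is \eqref{degree} for $n=lm$. For $n=lm+j$ with $0\le j<m$, the number $H\cdot T_{lb}(F^jH)$ is a quadratic polynomial in $l$ with the same leading coefficient. $\blacksquare$
\medskip

\noindent
{\bf Remark.} On a single quadric, the corresponding degree is $\frac12H\cdot\tau^nH=1+4|v|^2n^2$ for $m\mid n$. The degree in $\bbP^3$ is asymptotically larger by the factor $2/(2-|v_0|^2)$. For the seven equations of \cite{ASW}, the coefficient of $n^2$ in \eqref{degree} is 8 for the pencils (xi)--(xiii), 16 for (ix) and (x), and 24 for (vii) and (viii).

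\section{From a pencil of type (xiii) to the first discrete Painlev\'e equation}
\label{sect example}

We illustrate the entry $E_6^{(1)}$ of Table \ref{table} by the asymmetric $d$-$P_{\rm I}$ equation
\begin{equation}\label{dPI}
x_{n+1}+x_n+y_n=t+\frac{\lambda_n+b}{y_n},\qquad
y_{n+1}+y_n+x_{n+1}=t+\frac{\lambda_n+a}{x_{n+1}},
\end{equation}
where $\lambda_n=\lambda_0+nh$.

\paragraph{3D Painlev\'e map.} Take the pencil $X_1X_2-X_3X_4-\lambda X_4^2=0$. In the chart $[x:y:z:1]$, we have $\lambda=xy-z$, and $x,y$ are coordinates along the rulings. Eliminating $\lambda$ from \eqref{dPI} gives the autonomous map
\begin{equation}\label{dPI 3D}
\widetilde x=t-y-\frac{z-b}{y},\qquad
\widetilde y=\frac{z-b}{y}+\frac{xy-z+a}{\widetilde x},\qquad
\widetilde z=\widetilde x\,\frac{z-b}{y}+a-h .
\end{equation}
It satisfies $\widetilde x\,\widetilde y-\widetilde z=xy-z+h$, so that $\sigma(\lambda)=\lambda+h$. Its degree is 5, which is the value of the right-hand side of \eqref{degree} for $n=1$ and $|v|^2=|v_0|^2=2/3$.

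\paragraph{Base points.} On $Q_\lambda$, equation \eqref{dPI} has two base points at $(\infty,0)$, along $xy=\lambda+b$, and two at $(0,\infty)$, along $xy=\lambda+a-h$. The other four are at $(\infty,\infty)$, along $x+y=t+(b-a)/y$. In $\bbP^3$, these are the curvilinear schemes
\begin{gather*}
[1:0:b\epsilon:\epsilon],\qquad[0:1:(a-h)\epsilon:\epsilon]\qquad(\epsilon^2=0),\\
[-\epsilon+t\epsilon^2+(b-a)\epsilon^3:\epsilon:-1+t\epsilon+(b-a)\epsilon^2:\epsilon^2]\qquad(\epsilon^4=0),
\end{gather*}
which do not depend on $\lambda$.

\section{Conclusions}

A pencil of quadrics can only move a generalized Halphen surface in the direction of a root of $E_8$, namely the difference of the two rulings. The resulting equation lives on $\bbP^3$ itself exactly when this root is not orthogonal to the anticanonical components. We mention two questions which remain open here.
\smallskip

1. The existence part of Theorem \ref{th main} is proved for unnodal surfaces. The necessity part does not use this assumption. It would be useful to extend the construction to nodal parameters, and to describe the surfaces in $\bbP^3$ swept out by the Riccati solutions.
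\smallskip

2. The directions with $|v_0|^2\geq2$ require a different ambient space. Natural candidates are families of del Pezzo surfaces through a fixed curve in $\bbP^2\times\bbP^2$ or in ${\rm Gr}(2,5)$. There the root $H_1-H_2$ would be replaced by a root system $A_2$ or $A_4$, and one may hope to realize several commuting equations at once.

\end{document}
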